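\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\kbar}{\overline{k}}
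\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}

\title{Arithmetic local systems are $\ell$-adically dense in fixed genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Litt, a projective curve over a finite field carries only finitely many semisimple arithmetic $\QQ_\ell$-local systems of a given rank. We show that when the curve varies among curves of a fixed genus $g \geq 2$, these local systems become dense for the $\ell$-adic topology. More precisely, let $\rho$ be a bounded representation, with finite centralizer, of the genus $g$ surface group in a simply connected semisimple group over $\QQ_\ell$. Then in every characteristic $p \neq \ell$ not dividing the order of the closure of its image, $\rho$ is a limit of arithmetic local systems with values in the same group. It follows that neither the number nor the level of arithmetic local systems is bounded in terms of the genus, even for $\SL_2(\ZZ_\ell)$ in genus $2$. In particular, we answer a uniformity question of Litt in the negative.
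\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Arithmetic local systems, finiteness, and uniformity}

In this paper, $\ell$ is a prime, $k$ is a finite field of characteristic $p \neq \ell$, and a \emph{curve} is smooth, projective, and geometrically connected. For $X$ a curve over $k$, a semisimple $\ell$-adic representation of $\pi_1(X_{\kbar})$ is \emph{arithmetic} if it extends to an open subgroup of $\pi_1(X)$. By the work of L.~Lafforgue \cite{lafforgue}, this is a strong condition: an absolutely irreducible representation of $\pi_1(X)$ with trivial determinant is pure of weight $0$, has its Frobenius traces in a number field, and belongs to a compatible system.

On any one curve, arithmetic representations are sparse, in two senses.
\begin{enumerate}[label=$\bullet$]
\item
They have no $\ell$-adic limit points, and only finitely many of them take values in $\GL_n(\QQ_\ell)$ for given $n$. This is due to Litt \cite[Theorem~1.1.3, Corollary~1.1.5]{litt2}.
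\item
There is a constant $N(X,\ell)$ such that an arithmetic representation which is trivial modulo $\ell^{N(X,\ell)}$ is trivial. This is due to Kadets--Litt \cite[Theorem~1.1.2]{kadets-litt}, following the analogous result of Litt \cite{litt1} in characteristic $0$.
\end{enumerate}
The second statement is proved using Litt's \emph{convergent group rings}. These are completions $\Lambda_\mu(X)$ of the $\overline{\QQ}_\ell$-group algebra of the pro-$\ell$ fundamental group of $X_{\kbar}$, with radius of convergence $\ell^{-\mu}$ (see \S\ref{subsec:litt}). The point is that for $\mu$ large enough, the eigenvectors of Frobenius span a dense subspace.

All of the resulting bounds depend on the Frobenius of $X$. By contrast, the level of a nonconstant abelian scheme of given dimension over a complex curve is bounded in terms of the genus of the curve \cite{nadel, hwang-to}. This suggests the following problem. Part (a) is \cite[Question~4.3.5]{litt1}, and a positive answer to it would give a positive answer to (b). Part (c) is the corresponding problem for the finiteness theorem; compare \cite{lam}, where a uniformity statement is proved in rank $2$ for trace fields of bounded degree.

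\begin{question}[after Litt] \label{Q:uniform}
Let $X$ vary over curves over finite fields of characteristic different from $\ell$.
\begin{enumerate}
\item[(a)]
Is there $\mu > 0$, depending only on $\ell$ and the gonality of $X$, such that the Frobenius eigenvectors in $\Lambda_\mu(X)$ have dense span?
\item[(b)]
Can $N(X,\ell)$ be bounded in terms of $\ell$ and the genus of $X$, at least for representations into $\GL_n(\ZZ_\ell)$ with $n$ fixed?
\item[(c)]
Can the number of arithmetic representations into $\GL_n(\QQ_\ell)$ be bounded in terms of $\ell$, $n$, and the genus of $X$?
\end{enumerate}
\end{question}

We show that all three answers are negative, even if $p$ is fixed. The reason is a general density theorem, which is our main result.

\subsection{The density theorem}

Fix $g \geq 2$ and a finite set of primes $S$ containing $\ell$. Let $\Gamma$ be the fundamental group of a closed oriented surface of genus $g$, and let $\Pi$ be its pro-$S$ completion. If $X$ has genus $g$ and $p \notin S$, then the maximal pro-$S$ quotient of $\pi_1(X_{\kbar})$ is isomorphic to $\Pi$. A \emph{marking} of $X$ is a surjection $\pi_1(X_{\kbar}) \to \Pi$ inducing such an isomorphism.

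We topologize representations of $\Gamma$ or $\Pi$ by their values on generators. When counting curves over $k$, we give each isomorphism class the weight $1/\#\Aut(X)$. The following is proved in \S\ref{subsec:proof}.

\begin{theorem} \label{T:density}
Let $G$ be a connected, simply connected, semisimple group over $\QQ_\ell$ with Lie algebra $\frg$, and let $K$ be a compact open subgroup of $G(\QQ_\ell)$. Let $\rho \colon \Pi \to K$ be a continuous homomorphism with $H^0(\Gamma, \frg) = 0$, and let $U$ be a neighborhood of $\rho$.

Then there exist a number field $F$ and constants $c, q_0 > 0$ with the following property. Let $k$ be a finite field of order at least $q_0$ which receives a ring homomorphism from $\calO_F[1/S]$. Then for a proportion at least $c$ of the curves $X$ of genus $g$ over $k$, there exist a marking of $X$ and a homomorphism $\rho' \colon \Pi \to K$ in $U$ such that the composition
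\[
\pi_1(X_{\kbar}) \longrightarrow \Pi \xrightarrow{\ \rho'\ } K
\]
extends to a continuous homomorphism $\pi_1(X) \to K$.
\end{theorem}

For every $p \notin S$, the theorem applies to $k = \FF_{p^j}$ for all sufficiently divisible $j$. It also applies to $k = \FF_p$ for a set of primes $p$ of positive density. Every representation of $\Gamma$ with bounded image extends to $\Pi$ for a suitable $S$.

The group $G$ need not be split or simple. By Weil restriction, the theorem covers absolutely irreducible representations into $\SL_n(L)$ for any finite extension $L$ of $\QQ_\ell$, and $L$ is not enlarged in the process. By taking products, it approximates any finite number of representations on a single curve.

\subsection{Failure of uniformity}

Applying Theorem~\ref{T:density} to small open subgroups gives the following; see \S\ref{subsec:images} and \S\ref{subsec:litt} for the proof.

\begin{theorem} \label{T:nonuniform}
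Fix distinct primes $\ell, p$ and integers $g, n \geq 2$. For all positive integers $m, N$, there exist a curve $X$ of genus $g$ over a finite field $k$ of characteristic $p$ and $m$ continuous representations $\pi_1(X) \to \SL_n(\ZZ_\ell)$, all trivial modulo $\ell^N$, whose restrictions to $\pi_1(X_{\kbar})$ have open image and are pairwise nonisomorphic over $\overline{\QQ}_\ell$. Moreover, each part of Question~\ref{Q:uniform} has a negative answer, already for curves of genus $2$ in characteristic $p$.
\end{theorem}

We have no control on the degree over $\QQ$ of the trace fields of these representations, so nothing here contradicts the geometric torsion conjecture. What the theorem shows is that rationality of Frobenius traces cannot be weakened to rationality over $\QQ_\ell$ in statements of that kind. We make no assertion about base fields of characteristic $0$.

\subsection{Replacing Frobenius by a mapping class}

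An arithmetic representation is a periodic point of Frobenius acting on the character variety. By the Chebotar\"ev density theorem on the moduli space of curves, every mapping class is a limit of Frobenius automorphisms of varying curves. By Hensel's lemma, a \emph{nondegenerate} fixed point survives a small perturbation of the map, and remains rational over $\QQ_\ell$. It is therefore enough to show that nondegenerate fixed points of mapping classes are $\ell$-adically dense.

To produce them, we use the fact that a product of highly divisible powers of Dehn twists is close to a short-time Hamiltonian flow. The Hamiltonian can be any linear combination of the ``squared length'' functions $f_\gamma$ of the twisting curves. The main step (Proposition~\ref{P:morse}) is that any generic representation is a nondegenerate critical point of such a combination. We prove this by twisting one curve along another and applying Ax's theorem on functional transcendence \cite{ax} in the twisting parameter.

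Several ingredients come from elsewhere. The Hamiltonian description of twists is due to Goldman \cite{goldman-twist}. Lemma~\ref{L:detect} is an infinitesimal relative of the ergodicity theorem of Pickrell--Xia \cite{pickrell-xia}, and its treatment of one-holed tori is in the spirit of their work. Over the real numbers, critical points of sums of length functions were studied by Kerckhoff \cite{kerckhoff} using convexity. The $\ell$-adic interpolation of iterates is a standard device \cite{poonen}, which has been applied to orbit closures on character varieties and related surfaces in \cite{cantat-jang, golsefidy-tamam}. A comparison between Frobenius and mapping classes by way of moduli spaces is used, for a different purpose, by Abdurrahman--Venkatesh \cite{av}.

Finally, Theorem~\ref{T:density} should be distinguished from the density conjectures of Esnault--Kerz \cite{esnault-kerz}. Those concern the Zariski topology, on a fixed curve, with coefficient fields of unbounded degree.

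\section{Representations of surface groups}
\label{sec:surface}

This section involves no finite fields. Its goal is Proposition~\ref{P:morse}.

\begin{notation}
Let $\Sigma$ be a closed oriented surface of genus $g \geq 2$ with a base point. Let $\alpha_1, \beta_1, \dots, \alpha_g, \beta_g$ be the standard generators of $\Gamma = \pi_1(\Sigma)$, so that $\prod_i [\alpha_i, \beta_i] = 1$.

Let $G, \frg, K$ be as in Theorem~\ref{T:density}. Let $r$ be the absolute rank of $G$ and let $B$ be the Killing form. Fix an embedding $G \subseteq \GL_n$ with $K \subseteq \GL_n(\ZZ_\ell)$, and put $C := \overline{\QQ}_\ell$.

For $b \in G$, let $\frz(b)$ be the fixed space of $\Ad(b)$; its orthogonal complement is $(\Ad(b) - 1)\frg$. Given a representation $\rho \colon \Gamma \to G$, we write $\gamma v$ for $\Ad(\rho(\gamma))v$, and $\partial v$ for the coboundary $\gamma \mapsto \gamma v - v$.
\end{notation}

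\subsection{Deformations and Dehn twists}

We first collect some known facts about the affine scheme $R := \Hom(\Gamma, G)$.

\begin{prop} \label{P:rep variety}
The following statements hold.
\begin{enumerate}
\item[(a)]
The scheme $R$ is geometrically irreducible.
\item[(b)]
If $\rho \in R$ satisfies $H^0(\Gamma, \frg) = 0$, then $R$ is smooth at $\rho$. Its tangent space is $Z^1(\Gamma, \frg)$, where a cocycle $u$ corresponds to the deformation $\gamma \mapsto (1 + \epsilon u(\gamma))\rho(\gamma)$. The space $H^1(\Gamma, \frg)$ has dimension $d := (2g-2) \dim G$, and the cup product and $B$ define a nondegenerate alternating form $\omega$ on it.
\end{enumerate}
\end{prop}
\begin{proof}
Both statements may be checked over $\CC$. For (a), see \cite{li}; this uses that $G$ is simply connected. For (b), see \cite[\S 1]{goldman-symplectic}.
\end{proof}

\begin{defn}
A \emph{handle pair} is a pair $(\alpha, \beta) \in \Gamma^2$ represented by simple loops which meet only at the base point and cross there. Let $\calL$ be the set of elements of $\Gamma$ which occur in a handle pair. It is stable under inversion and contains the standard generators.
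\end{defn}

\begin{lemma} \label{L:handles}
The following statements hold.
\begin{enumerate}
\item[(a)]
If $(\alpha, \beta)$ is a handle pair, then so is $(\alpha, \beta \alpha^t)$ for each $t \in \ZZ$.
\item[(b)]
If $(\alpha, \beta)$ is a handle pair, then the map $R \to G \times G$ given by $\rho \mapsto (\rho(\alpha), \rho(\beta))$ is surjective.
\item[(c)]
If $w$ is $\alpha_j$ or $\beta_j$ for some $j \geq 2$, then $(\alpha_1, \beta' w')$ is a handle pair for some $\beta' \in \{\beta_1^{\pm 1}\}$ and $w' \in \{w^{\pm 1}\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply powers of the Dehn twist along a parallel copy of $\alpha$.

For (b), a regular neighborhood of the two loops is a one-holed torus. By the classification of surfaces, $\Gamma$ therefore has a presentation with single relation $[\alpha, \beta][\alpha'_2, \beta'_2] \cdots [\alpha'_g, \beta'_g] = 1$. Given $a, b \in G$, send $\alpha, \beta, \alpha'_2, \beta'_2$ to $a, b, b, a$ and the other generators to $1$.

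For (c), the six ends of $\alpha_1, \beta_1, w$ at the base point occur in the cyclic order $\alpha_1, \beta_1, \alpha_1, \beta_1, w, w$, up to reversal. Join the adjacent ends of $\beta_1$ and $w$ and push the junction off the base point. The result is a simple loop whose two ends separate those of $\alpha_1$.
\end{proof}

\begin{defn} \label{D:twist}
For $\gamma \in \calL$, let $\tau_\gamma \in \Aut(\Gamma)$ be a Dehn twist along a parallel copy of $\gamma$ which avoids the base point. For $w \in \Gamma$, the crossings of $w$ with this curve determine elements $h_j \in \Gamma$ and signs $\epsilon_j$ such that
\begin{equation} \label{eq:twist}
\tau_\gamma^t(w) = \Big( \prod_j h_j \gamma^{\epsilon_j t} h_j^{-1} \Big) w \qquad (t \in \ZZ).
\end{equation}
For $v \in \frz(\rho(\gamma))$, the formula $\xi_{\gamma, v}(w) := \sum_j \epsilon_j h_j v$ defines a cocycle. It is given by intersection with the cycle $\gamma \otimes v$, so its class is Poincar\'e dual to that cycle \cite[\S\S 3--4]{goldman-twist}. After choosing the direction of the twist suitably, we thus have
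\begin{equation} \label{eq:duality}
\omega(\xi_{\gamma, v}, u) = B(v, u(\gamma)) \qquad (u \in Z^1(\Gamma, \frg)).
\end{equation}
\end{defn}

\begin{defn}
For $b \in K$, put $\log b := j^{-1} \log(b^j) \in \frg$ for $j$ sufficiently divisible, and put $f(b) := \frac12 B(\log b, \log b)$. The function $f$ is analytic and invariant under conjugation. For $\rho \colon \Gamma \to K$, put $f_\gamma(\rho) := f(\rho(\gamma))$.

Since $\log b$ is orthogonal to $(\Ad(b) - 1)\frg$, we have $df_\gamma(u) = B(\log \rho(\gamma), u(\gamma))$. By \eqref{eq:duality}, this reads
\begin{equation} \label{eq:hamiltonian}
df_\gamma = \omega(\xi_{\gamma, \log \rho(\gamma)}, \cdot).
\end{equation}
\end{defn}

\subsection{Generic representations}

We will work at representations which satisfy no unnecessary algebraic relation. Their properties can be tested at convenient complex points.

\begin{defn} \label{D:generic}
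Fix a model of $G$ over a countable subfield $F_0$ of $\QQ_\ell$, and an embedding $\overline{F}_0 \hookrightarrow \CC$. A point $\rho \in R(\QQ_\ell)$ is \emph{generic} if it lies over the generic point of $R_{F_0}$. Such a point belongs to every open subscheme of $R$ which is defined over $\overline{F}_0$ and has a complex point.

If $\rho$ is generic and $(\alpha, \beta)$ is a handle pair, then $(\rho(\alpha), \rho(\beta))$ is a generic point of $G \times G$ by Lemma~\ref{L:handles}(b). In particular, for $\gamma \in \calL$ the centralizer of $\rho(\gamma)$ is a maximal torus $T_\gamma$, and no nontrivial character of $T_\gamma$ over $C$ takes $\rho(\gamma)$ to a root of unity. Let $\frt_\gamma$ be the Lie algebra of $T_\gamma$.

For a cocycle $u$, let $u_\gamma$ be the orthogonal projection of $u(\gamma)$ to $\frt_\gamma$. It depends only on the cohomology class of $u$. We obtain a quadratic form
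\[
Q_\gamma(u) := B(u_\gamma, u_\gamma)
\]
on $H^1(\Gamma, \frg)$. These definitions make sense whenever $\rho(\gamma)$ is regular semisimple.
\end{defn}

\begin{lemma} \label{L:generic dense}
Every $\rho \in R(\QQ_\ell)$ with $H^0(\Gamma, \frg) = 0$ is a limit of generic points.
\end{lemma}
\begin{proof}
By Proposition~\ref{P:rep variety}, a neighborhood of $\rho$ is an $\ell$-adic manifold in which every proper closed subset of $R$ is nowhere dense. Only countably many such subsets are defined over $F_0$, so the Baire category theorem applies.
\end{proof}

\begin{lemma} \label{L:coxeter}
Let $T$ be a maximal torus of $G_{\CC}$ with Lie algebra $\frt$. Let $s \in T$ generate a Zariski dense subgroup of $T$, and let $\dot{c} \in G(\CC)$ represent a Coxeter element of the Weyl group.
\begin{enumerate}
\item[(a)]
The map $1 - \Ad(\dot{c})$ is invertible on $\frt$. In particular, $\frz(s) \cap \frz(\dot{c}) = 0$.
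\item[(b)]
The element $\dot{c}$ is regular semisimple, and the span of the spaces $\frz(s^t \dot{c} s^{-t})$ for $t \in \ZZ$ has dimension at least $\dim G - r$.
\end{enumerate}
\end{lemma}
\begin{proof}
A Coxeter element has no nonzero fixed vector in $\frt$, and has exactly $r$ orbits on the set of roots \cite[V.6.2, VI.1.11]{bourbaki}. The first fact gives (a). It also shows that $\dot{c}$ has finite order, because some power of $\dot{c}$ lies in $T$ and commutes with $\dot{c}$.

The sum of the root spaces in one orbit contains at most one line fixed pointwise by $\Ad(\dot{c})$, and such a line projects nontrivially to each root space in the orbit. Since $\dim \frz(\dot{c}) \geq r$, every orbit contributes a line. Hence $\dot{c}$ is regular and $\frz(\dot{c})$ projects nontrivially to every root space. The span in (b) is stable under $s$, hence under $T$, so it contains every root space.
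\end{proof}

\subsection{Detecting cohomology on simple loops}

We next show that the forms $Q_\gamma$ account for all of $H^1(\Gamma, \frg)$.

\begin{lemma} \label{L:detect}
Let $\rho$ be generic. If $u \in Z^1(\Gamma, \frg)$ satisfies $u_\gamma = 0$ for all $\gamma \in \calL$, then $u$ is a coboundary.
\end{lemma}
\begin{proof}
We first show that $u$ restricts to a coboundary on the group generated by any handle pair $(\alpha, \beta)$. Put $a := \rho(\alpha)$ and $b := \rho(\beta)$, and let $W$ be the span of the spaces $\frz(ba^t)$ for $t \in \ZZ$. For the complex pair $(a_0, b_0) := (\dot{c}^{-1} s \dot{c} s^{-1}, \dot{c})$, we have $b_0 a_0^t = s^t \dot{c} s^{-t}$. The conclusion of Lemma~\ref{L:coxeter}(b) involves only finitely many values of $t$, and for these it is an open condition on the pair. Hence $\dim W \geq \dim G - r$. Similarly, Lemma~\ref{L:coxeter}(a) gives $\frt_\alpha \cap \frt_\beta = 0$.

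For $v \in \frt_\alpha$ and any $t$, we have $\beta v - v = \beta \alpha^t v - v$, which is orthogonal to $\frz(ba^t)$. The $r$-dimensional space $(\beta - 1)\frt_\alpha$ is therefore contained in $W^\perp$, and hence equal to it.

Since $u_\alpha = 0$, we may subtract a coboundary to ensure that $u(\alpha) = 0$. Then $u(\beta \alpha^t) = u(\beta)$ for all $t$, so $u(\beta) \in W^\perp$ by Lemma~\ref{L:handles}(a). Writing $u(\beta) = \beta v - v$ with $v \in \frt_\alpha$, we find that $u = \partial v$ on $\langle \alpha, \beta \rangle$.

We may thus assume that $u(\alpha_1) = u(\beta_1) = 0$. Let $w, \beta', w'$ be as in Lemma~\ref{L:handles}(c); it remains to show that $u(w') = 0$. By the above, $u = \partial v$ on $\langle \alpha_1, \beta' w' \rangle$ for some $v$, and $v \in \frt_{\alpha_1}$ because $u(\alpha_1) = 0$. From $\beta' u(w') = u(\beta' w') = \beta' w' v - v$, we obtain
\[
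u(w') = (w'v - v) + (v - \beta'^{-1} v).
\]
Since $u_{w'} = 0$, the vector $v$ is killed by the composition
\begin{equation} \label{eq:gluing}
\frt_{\alpha_1} \xrightarrow{\ 1 - \beta'^{-1}\ } \frg \longrightarrow \frt_w.
\end{equation}
Injectivity of \eqref{eq:gluing} is an open condition on the locus where $\rho(\alpha_1)$ and $\rho(w)$ are regular semisimple. To exhibit a complex point satisfying it, send $(\alpha_1, \beta_1, \alpha_j, \beta_j)$ to $(s, \dot{c}, s^{-1}, \dot{c})$ if $w = \alpha_j$, or to $(s, \dot{c}, \dot{c}, s)$ if $w = \beta_j$, and send the other generators to $1$. This respects the relation of $\Gamma$, and \eqref{eq:gluing} becomes the invertible map $1 - \Ad(\dot{c})^{\pm 1}$ on $\frt$. Hence $v = 0$, and so $u(w') = 0$.
\end{proof}

\begin{cor} \label{C:nondegenerate}
If $\rho$ is generic, then there is a finite subset $I$ of $\calL$ such that $\sum_{\gamma \in I} Q_\gamma$ is nondegenerate on $H^1(\Gamma, \frg)$.
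\end{cor}
\begin{proof}
Let $G_c$ be a compact real form of $G_{\CC}$. In Lemma~\ref{L:coxeter} we may take $s, \dot{c} \in G_c$. The construction in the proof of Lemma~\ref{L:handles}(b) then gives a point of $\Hom(\Gamma, G_c)$ with $H^0(\Gamma, \frg) = 0$. Thus $\Hom(\Gamma, G_c)$ is the set of real points of a real form of $R$ and contains a smooth point, so it is Zariski dense in $R_{\CC}$.

By Lemma~\ref{L:detect}, we can choose $I$ so that $u \mapsto (u_\gamma)_{\gamma \in I}$ is injective on $H^1(\Gamma, \frg)$. Consider the locus in $R$ where $H^0(\Gamma, \frg) = 0$, the elements of $I$ have regular semisimple images, and this map is injective. It is open, nonempty, and defined over $F_0$, so it contains a representation into $G_c$. At that point, $\sum_{\gamma \in I} Q_\gamma$ is negative definite on the real form of $H^1(\Gamma, \frg)$. Nondegeneracy is an open condition, so it also holds at $\rho$.
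\end{proof}

\subsection{Critical points via functional transcendence}
\label{subsec:ax}

We now show that each $Q_\gamma$ is the second-order Taylor expansion of a linear combination of the functions $f_{\gamma'}$.

\begin{hypothesis} \label{H:slice}
Throughout \S\ref{subsec:ax}, let $\rho \colon \Gamma \to K$ be generic. Choose an analytic family $x \mapsto \rho_x \in R(\QQ_\ell)$, defined for $x$ near $0$ in $\QQ_\ell^d$, such that $\rho_0 = \rho$ and the derivative at $0$ identifies $\QQ_\ell^d$ with $H^1(\Gamma, \frg)$. Let $\frm$ be the maximal ideal of $\QQ_\ell[[x]]$. Let $V \subseteq \frm/\frm^3$ be the span of the Taylor expansions of $f_\gamma(\rho_x) - f_\gamma(\rho)$ for $\gamma \in \calL$.
\end{hypothesis}

We will use Ax's theorem in the following form \cite[Theorem~3]{ax}.

\begin{theorem}[Ax] \label{T:ax}
If $y_1, \dots, y_m \in tC[[t]]$ are linearly independent over $\QQ$, where $m \geq 1$, then the field $C(y_1, \dots, y_m, e^{y_1}, \dots, e^{y_m})$ has transcendence degree at least $m+1$ over $C$.
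\end{theorem}

\begin{defn} \label{D:eta}
Fix a handle pair $(\alpha, \beta)$, and put $a := \rho(\alpha)$, $b := \rho(\beta)$, $A := \log a$. The conjugation map $G/T_\beta \times T_\beta \to G$ is \'etale at $(1,b)$. Hence there is a unique formal map $\eta$ from $(\frg, 0)$ to $(\frt_\beta, 0)$ such that $b \exp(Z)$ is conjugate to $b \exp(\eta(Z))$ by an element of the formal group of $G$. The linear part of $\eta$ is the orthogonal projection. Put
\[
y(t) := \eta(tA) \in \frt_\beta \otimes tC[[t]].
\]

Choose bases $\chi_1, \dots, \chi_r$ and $\psi_1, \dots, \psi_r$ of the character groups of $T_\beta$ and $T_\alpha$ over $C$. Put $y_i := d\chi_i(y(t))$ and $z_i := t \, d\psi_i(A)$. Let $E$ be the algebraic closure of $C(t, e^{z_1}, \dots, e^{z_r})$ within $C((t))$.
\end{defn}

Every character $\chi$ of $T_\beta$ is a weight of some representation of $G_C$. In that representation, $\chi(b) e^{d\chi(\eta(Z))}$ is an eigenvalue of $b \exp(Z)$. We will use this observation several times.

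\begin{lemma} \label{L:independent}
The series $y_1, \dots, y_r$ are algebraically independent over $E$.
\end{lemma}
\begin{proof}
The field $E$ has transcendence degree at most $r+1$ over $C$. It contains the $z_i$ and $e^{z_i}$, hence the matrix entries of $b \exp(tA)$ in any representation, and hence the $e^{y_i}$. By Theorem~\ref{T:ax}, it therefore suffices to show that $y_1, \dots, y_r, z_1, \dots, z_r$ are linearly independent over $\QQ$.

For a nontrivial character $\psi$ of $T_\alpha$, the value $\psi(a)$ is an $\ell$-adic unit and not a root of unity, so $d\psi(A) = \log \psi(a) \neq 0$. This has two consequences. The $z_i$ are linearly independent over $\QQ$. Also, by linear independence of exponentials, no nonzero regular function on $T_\alpha$ vanishes on the formal arc $\exp(tA)$.

Suppose now that $d\chi(y(t)) = t \, d\psi(A)$ for some characters $\chi, \psi$ with $\chi$ nontrivial. Consider the function
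\[
\theta(\exp Z) := e^{d\chi(\eta(Z)) - d\psi(Z)} - 1 \qquad (Z \in \frt_\alpha)
\]
on the formal completion of $T_\alpha$ at $1$. It vanishes on the arc, and it is algebraic over $C(T_\alpha)$. If $\theta$ were nonzero, it would satisfy a polynomial relation over $C[T_\alpha]$ with nonzero constant term, and that term would vanish on the arc. Hence $\theta = 0$. In particular, the quadratic part $q_\chi$ of $d\chi \circ \eta$ vanishes identically on $\frt_\alpha$.

To see that this is impossible, choose a root $\nu$ of $T_\beta$ with $\langle \chi, \nu^\vee \rangle \neq 0$, and let $e_\nu, h_\nu, e_{-\nu}$ be a corresponding $\mathfrak{sl}_2$-triple. Write $b$ as the product of an element of $\ker(\nu)$ and $\nu^\vee(\lambda)$, where $\lambda^2 = \nu(b)$. Then $\eta(t(e_\nu + e_{-\nu})) = \zeta h_\nu$, where $\zeta$ is determined by comparing traces in $\SL_2$:
\[
\lambda e^\zeta + \lambda^{-1} e^{-\zeta} = (\lambda + \lambda^{-1}) \cosh t.
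\]
It follows that
\[
q_\chi(e_\nu + e_{-\nu}) = \frac{\langle \chi, \nu^\vee \rangle}{2} \cdot \frac{\nu(b) + 1}{\nu(b) - 1} \neq 0.
\]
The Cartan subalgebras have dense union in $\frg$. Hence the regular semisimple $a' \in G$ for which $q_\chi$ does not vanish on $\frz(a')$ form a nonempty open set, defined over the algebraic closure of $F_0(b)$. Since $(a,b)$ is generic in $G \times G$, this set contains $a$. This is the desired contradiction.
\end{proof}

\begin{lemma} \label{L:quadratic}
For each $\beta \in \calL$, we have $Q_\beta \in V$.
\end{lemma}
\begin{proof}
Choose a handle pair $(\alpha, \beta)$ and use the notation of Definition~\ref{D:eta}. Let $\lambda$ be a linear functional on $\QQ_\ell[[x]]/\frm^3$ which kills $1$ and $V$; we must show that $\lambda(Q_\beta) = 0$. We extend $\lambda$ by linearity to power series in $x$ over $C((t))$.

Put $A(x) := \log \rho_x(\alpha)$ and $M(t,x) := \rho_x(\beta) \exp(tA(x))$. The function $f(M(t,x))$ is analytic near $(0,0)$. When $t$ is a sufficiently divisible integer, it equals $f_{\beta \alpha^t}(\rho_x)$. By Lemma~\ref{L:handles}(a), the convergent power series $\lambda(f(M(t,x)))$ in $t$ therefore has zeroes accumulating at $0$, so it vanishes identically.

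Write $M(t,x) = b \exp(Z(t,x))$ as a formal series, and define $\delta$ by $\eta(Z(t,x)) = y(t) + \delta(t,x)$, so that $\delta(t,0) = 0$. Since $f$ is invariant under conjugation,
\[
f(M(t,x)) = \tfrac12 B(\log b + y + \delta, \log b + y + \delta).
\]
Applying $\lambda$ gives
\begin{equation} \label{eq:relation}
B(y, \lambda(\delta)) + B(\log b, \lambda(\delta)) + \tfrac12 \lambda(B(\delta, \delta)) = 0.
\end{equation}

We claim that $\delta \in \frt_\beta \otimes E[[x]]$. Solving $\partial_t M = MA(x)$ order by order in $x$ shows that in any representation of $G_C$, the matrix $M$ has entries in $E[[x]]$. Hence the series $\varepsilon_i := e^{y_i + d\chi_i(\delta)} \in C((t))[[x]]$ is algebraic over $E[[x]]$. Any $E$-linear derivation of $C((t))$, applied coefficientwise, kills $E[[x]]$ and therefore kills $\varepsilon_i$. As we are in characteristic $0$, the coefficients of $\varepsilon_i$ are thus algebraic over $E$, and so belong to $E$. Then $d\chi_i(\delta) = \log(\varepsilon_i e^{-y_i})$ lies in $E[[x]]$, as claimed.

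Consequently, \eqref{eq:relation} is an $E$-linear relation among $1, y_1, \dots, y_r$. By Lemma~\ref{L:independent} and the nondegeneracy of $B$ on $\frt_\beta$, we get $\lambda(\delta) = 0$, and then $\lambda(B(\delta, \delta)) = 0$. Now set $t = 0$. The linear part of $\delta(0,x)$ is the map $u \mapsto u_\beta$, so $B(\delta(0,x), \delta(0,x)) \equiv Q_\beta$ modulo $\frm^3$. Hence $\lambda(Q_\beta) = 0$.
\end{proof}

\begin{prop} \label{P:morse}
There exist $\gamma_1, \dots, \gamma_m \in \calL$ and $c_1, \dots, c_m \in \ZZ_\ell$ such that the function $x \mapsto \sum_i c_i f_{\gamma_i}(\rho_x)$ has a nondegenerate critical point at $0$.
\end{prop}
\begin{proof}
By Corollary~\ref{C:nondegenerate} and Lemma~\ref{L:quadratic}, the space $V$ contains a nondegenerate quadratic form. Write it in terms of the generators of $V$ and clear denominators.
\end{proof}

\section{Fixed points of automorphisms}
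\label{sec:fixed}

We now convert Proposition~\ref{P:morse} into a statement about the profinite group $\Aut(\Pi)$.

\begin{hypothesis} \label{H:fixed}
Throughout \S\ref{sec:fixed}, let $\rho \colon \Pi \to K$ be a continuous homomorphism whose restriction to $\Gamma$ is generic. Let $U$ be a neighborhood of $\rho$ in $R(\QQ_\ell)$, and choose $\rho_x$ as in Hypothesis~\ref{H:slice}. We write $\ZZ_\ell \langle x \rangle$ and $\QQ_\ell \langle x \rangle$ for the Tate algebras in $x = (x_1, \dots, x_d)$, with the Gauss norm.
\end{hypothesis}

\subsection{The fixed point equation}

The first task is to write down equations for fixed points which depend continuously on the automorphism.

\begin{defn} \label{D:chart}
The map $(h, x) \mapsto h \rho_x h^{-1}$ is an analytic isomorphism from a neighborhood of $(1,0)$ in $G(\QQ_\ell) \times \QQ_\ell^d$ to a neighborhood of $\rho$ in $R(\QQ_\ell)$. Let $(\kappa, \pi)$ be its inverse.

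For $e \geq 2$, let $U_e$ be the set of points of $R(\QQ_\ell)$ congruent to $\rho$ modulo $\ell^e$. Fix $e$ large enough that the following conditions hold.
\begin{enumerate}[label=$\bullet$]
\item
The set $U_e$ is contained in $U$ and in the domain of $(\kappa, \pi)$.
\item
Every element of $U_e$ has image in $K$, and $\kappa(U_e) \subseteq K$.
\item
On $U_e$, the map $\pi$ is given by power series in the matrix entries of the $2g$ generators, which converge on the closed polydisc of radius $|\ell^e|$ around $\rho$.
\end{enumerate}
Then rescale $x$ so that the family $\rho_x$ is a homomorphism $\Gamma \to \GL_n(\ZZ_\ell \langle x \rangle)$ congruent to $\rho$ modulo $\ell^e$, with $\pi(\rho_x) = x$. Finally, let $\Aut_e(\Pi)$ be the open subgroup of those $\sigma \in \Aut(\Pi)$ for which $\rho \circ \sigma \equiv \rho$ modulo $\ell^e$.
\end{defn}

\begin{lemma} \label{L:continuity}
The family $\rho_x$ extends to a continuous homomorphism $\Pi \to \GL_n(\ZZ_\ell \langle x \rangle)$, and the formula
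\[
P_\sigma(x) := \pi(\rho_x \circ \sigma) - x
\]
defines a continuous map $\Aut_e(\Pi) \to \QQ_\ell \langle x \rangle^d$. If $P_\sigma(x) = 0$ for some $x \in \ZZ_\ell^d$, then $\rho_x \circ \sigma$ is conjugate to $\rho_x$ by an element of $K$.
\end{lemma}
\begin{proof}
For $j \geq e$, the image of $\Gamma$ in $\GL_n(\ZZ_\ell \langle x \rangle/\ell^j)$ is an extension of a finite quotient of $\Pi$ by a finitely generated nilpotent group of $\ell$-power exponent. It is thus finite, and its order has all of its prime factors in $S$. This gives the extension to $\Pi$.

For each generator $w$, the matrix $\rho_x(\sigma(w))$ now depends continuously on $\sigma$, and it is congruent to $\rho(w)$ modulo $\ell^e$. Substitution into the power series defining $\pi$ is continuous for the Gauss norm, so $\sigma \mapsto P_\sigma$ is continuous. In the last assertion, the conjugating element is $\kappa(\rho_x \circ \sigma)$.
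\end{proof}

\subsection{Nondegenerate fixed points of mapping classes}

We now find a product of Dehn twists for which the fixed point equation has a simple root.

\begin{prop} \label{P:fixed}
There exist a product $\phi \in \Aut(\Gamma)$ of Dehn twists and a neighborhood $\mathcal{V}$ of $\phi$ in $\Aut(\Pi)$ with the following property. For every $\sigma \in \mathcal{V}$, there is a continuous homomorphism $\rho' \colon \Pi \to K$ in $U$ such that $\rho' \circ \sigma$ is conjugate to $\rho'$ by an element of $K$.
\end{prop}
\begin{proof}
Let $\calN$ be the set of $P \in \QQ_\ell \langle x \rangle^d$ having a zero in $\ZZ_\ell^d$ at which the Jacobian matrix is invertible. It is stable under multiplication by $\QQ_\ell^\times$, and it is open by Hensel's lemma. By Lemma~\ref{L:continuity}, it suffices to find a product of Dehn twists $\phi \in \Aut_e(\Pi)$ with $P_\phi \in \calN$.

Take $\gamma_i$ and $c_i$ as in Proposition~\ref{P:morse}, and let $N$ be the order of the image of $\rho$ modulo $\ell^e$. For $t = (t_1, \dots, t_m) \in \ZZ^m$, put
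\[
\phi_t := \tau_{\gamma_1}^{Nt_1} \circ \cdots \circ \tau_{\gamma_m}^{Nt_m}.
\]
By \eqref{eq:twist}, we have $\phi_t \in \Aut_e(\Pi)$.

We first interpolate in $t$. Let $\tilde{\rho}$ be any representation of $\Gamma$ over a Tate algebra over $\ZZ_\ell$ which is congruent to $\rho$ modulo $\ell^e$. Then $\exp(t_i \log(\tilde{\rho}(\gamma_i)^N))$ is a matrix of restricted power series in $t_i$, congruent to $1$ modulo $\ell^e$. By \eqref{eq:twist}, the representations $\tilde{\rho} \circ \tau_{\gamma_i}^{Nt_i}$ are therefore the specializations of a single representation with one more variable $t_i$, which is again congruent to $\rho$ modulo $\ell^e$. Doing this $m$ times and applying $\pi$, we obtain $P(x,t) \in \QQ_\ell \langle x, t \rangle^d$ which specializes to $P_{\phi_t}(x)$ for $t \in \ZZ^m$.

We have $P(x,0) = 0$. Differentiating \eqref{eq:twist} gives
\[
\frac{\partial P}{\partial t_i}(x, 0) = N \, Y_i(x), \qquad Y_i(x) := d\pi(\xi_{\gamma_i, \log \rho_x(\gamma_i)}).
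\]
At $\rho_x$, the map $d\pi$ kills coboundaries and identifies $H^1(\Gamma, \frg)$ with $\QQ_\ell^d$. It carries $\omega$ to a nondegenerate form $\omega_x$ depending analytically on $x$. By \eqref{eq:hamiltonian}, the vector field $Y := \sum_i c_i Y_i$ satisfies
\[
\omega_x(Y(x), \cdot) = d \Big( \sum_i c_i f_{\gamma_i}(\rho_x) \Big).
\]
By Proposition~\ref{P:morse}, $Y$ vanishes at $0$ and has invertible Jacobian matrix there. That is, $Y \in \calN$.

As $j \to \infty$, the series $\ell^{-j} P(x, \ell^j c_1, \dots, \ell^j c_m)$ converges to $NY$ in $\QQ_\ell \langle x \rangle^d$. Hence the set of $t \in \ZZ_\ell^m$ with $P(\cdot, t) \in \calN$ is nonempty. This set is open, so it contains some $t \in \ZZ^m$, and we take $\phi := \phi_t$.
\end{proof}

\section{Curves over finite fields}

In this section, we prove Theorems~\ref{T:density} and~\ref{T:nonuniform}.

\subsection{Approximating mapping classes by Frobenius}

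The link between topology and characteristic $p$ is provided by the work of Deligne--Mumford on nonabelian level structures.

\begin{prop} \label{P:chebotarev}
Let $\phi \in \Aut(\Gamma)$ be a product of Dehn twists, and let $\mathcal{V}$ be a neighborhood of $\phi$ in $\Aut(\Pi)$. Then there exist a number field $F$ and constants $c, q_0 > 0$ with the following property. For $k$ as in Theorem~\ref{T:density}, a proportion at least $c$ of the curves $X$ of genus $g$ over $k$ admit a marking and a lift $\Phi \in \pi_1(X)$ of the Frobenius of $k$ such that conjugation by $\Phi$ induces an element of $\mathcal{V}$.
\end{prop}
\begin{proof}
Choose a finite characteristic quotient $\Theta$ of $\Pi$ such that $\mathcal{V}$ contains every automorphism agreeing with $\phi$ on $\Theta$. Let $\Delta$ be the image of the mapping class group in $\Out(\Theta)$.

Let $H$ be the Hilbert scheme of smooth tricanonically embedded curves of genus $g$ over $\ZZ[1/S]$. It is smooth with geometrically connected fibers, and it is a $\PGL_{5g-5}$-torsor over the moduli stack of curves \cite{deligne-mumford}. Hence proportions in $H(k)$ agree with weighted proportions of curves, and the fundamental group of $H(\CC)$ surjects onto the mapping class group.

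The pro-$S$ fundamental groups of the geometric fibers of the universal curve are locally constant over $H$ up to inner automorphism \cite[Expos\'e~XIII]{sga1}. Fix a complex base point and identify its fiber with $\Sigma$. We obtain a homomorphism $\pi_1(H) \to \Out(\Pi)$. Moreover, each \'etale path from a geometric point to the base point gives a marking of the fiber at that point, up to inner automorphism.

Let $H_\Theta \to H$ be the finite \'etale cover which parametrizes surjections from the fundamental group of the fiber onto $\Theta$, up to conjugation. By \cite[Theorem~5.13]{deligne-mumford}, all geometric fibers of $H_\Theta$ over $\ZZ[1/S]$ have the same number of connected components. Choose a number field $F \subset \CC$ over which all components of the generic fiber are geometrically connected, and extend scalars to $\calO_F[1/S]$. Each component of $H_\Theta$ surjects onto $H$, so it meets every fiber. By counting, each component has geometrically connected fibers.

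Let $H'$ be the component containing the tautological surjection $\Gamma \to \Theta$. Then $H' \to H$ is the Galois cover defined by $\pi_1(H) \to \Out(\Theta)$. Since $H'_{\CC}$ is connected, its Galois group is $\Delta$.

By the uniform Chebotar\"ev density theorem \cite[Theorem~9.7.13]{katz-sarnak}, the Frobenius classes of the points of $H(k)$ are equidistributed in $\Delta$ up to an error $O((\#k)^{-1/2})$, with implied constant independent of $k$. Hence if $\#k$ is large, a proportion at least $c := 1/(2 \#\Delta)$ of these points have the same class as $\phi$.

For such a point, choose the path to the base point so that Frobenius maps to $\phi$ in $\Out(\Theta)$. Then adjust a lift $\Phi$ by an element of $\pi_1(X_{\kbar})$ so that it acts as $\phi$ on $\Theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:density}}
\label{subsec:proof}

We may assume that $U$ is open. Any representation of $\Gamma$ sufficiently close to $\rho$ has image in $K$ and is congruent to $\rho$ modulo $\ell$, so it extends to $\Pi$. By Lemma~\ref{L:generic dense}, we may thus assume that $\rho$ is generic.

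Take $\phi$ and $\mathcal{V}$ from Proposition~\ref{P:fixed}, and then $F, c, q_0$ from Proposition~\ref{P:chebotarev}. Let $X$ be a marked curve with a Frobenius lift $\Phi$ as in the latter. Proposition~\ref{P:fixed} provides $\rho' \in U$ and $h \in K$ such that
\[
\rho'(\Phi \gamma \Phi^{-1}) = h \rho'(\gamma) h^{-1} \qquad (\gamma \in \pi_1(X_{\kbar})).
\]
The group $\pi_1(X)$ is the semidirect product of $\pi_1(X_{\kbar})$ and the copy of $\widehat{\ZZ}$ generated by $\Phi$. Since $K$ is profinite, $h^j$ is defined for $j \in \widehat{\ZZ}$. By continuity, the displayed identity holds with $\Phi^j, h^j$ in place of $\Phi, h$. The formula $\gamma \Phi^j \mapsto \rho'(\gamma) h^j$ then defines the required continuous extension. \qed

\subsection{Monodromy groups and trace fields}
\label{subsec:images}

Because the approximation takes place inside $K$, it allows us to prescribe the monodromy group exactly.

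\begin{cor} \label{C:images}
Let $G$ be as in Theorem~\ref{T:density}, and fix $p \neq \ell$ and $g \geq 2$. Let $K \subset G(\QQ_\ell)$ be a compact open subgroup of order prime to $p$ which is topologically generated by at most $g$ elements. Then there exist a curve $X$ of genus $g$ over a finite field $k$ of characteristic $p$ and a continuous homomorphism $\pi_1(X) \to K$ which is surjective on $\pi_1(X_{\kbar})$. Moreover, every neighborhood of the identity in $G(\QQ_\ell)$ contains a subgroup $K$ satisfying these hypotheses.
\end{cor}
\begin{proof}
Let $S$ consist of $\ell$ and the primes dividing the order of $K$. Since $\Gamma$ surjects onto a free group of rank $g$, there is a surjection $\rho \colon \Pi \to K$. It satisfies $H^0(\Gamma, \frg) = 0$ because $K$ is open. The group $K$ is virtually a finitely generated pro-$\ell$ group, so its Frattini subgroup is open. Hence every $\rho'$ close to $\rho$ is also surjective, and Theorem~\ref{T:density} gives the first assertion.

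A semisimple Lie algebra is generated by two elements \cite{kuranishi}. As this is a Zariski open condition on the pair, we can find generators $v_1, v_2$ of $\frg$ over $\QQ_\ell$. For $j$ large, the closed subgroup generated by $\exp(\ell^j v_1)$ and $\exp(\ell^j v_2)$ is a small pro-$\ell$ group. Its Lie algebra contains $v_1$ and $v_2$, so it is open.
\end{proof}

\begin{cor} \label{C:trace fields}
Fix $p \neq \ell$ and $g \geq 2$. Every finite extension $L$ of $\QQ_\ell$ is a completion of the number field generated by the Frobenius traces of some geometrically irreducible local system of rank $2$, with trivial determinant, on a curve of genus $g$ over a finite field of characteristic $p$.
\end{cor}
\begin{proof}
Apply Corollary~\ref{C:images} to the Weil restriction of $\SL_2$ from $L$ to $\QQ_\ell$, to obtain a representation $\pi_1(X) \to \SL_2(L)$ with open geometric image. Its Frobenius traces generate a number field \cite[Th\'eor\`eme~VII.6]{lafforgue}. By the Chebotar\"ev density theorem, the closure of this field in $L$ contains the traces of all elements of the image. These include a nonempty open subset of $L$, so the closure is $L$.
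\end{proof}

\subsection{On a question of Litt}
\label{subsec:litt}

We finally return to Question~\ref{Q:uniform}. We first recall what we need about convergent group rings.

\begin{defn} \label{D:convergent}
Let $X$ be a curve over $k$ with a rational base point, so that Frobenius acts on the pro-$\ell$ fundamental group $\pi_1^\ell(X_{\kbar})$. Let $\Lambda(X)$ be the completion of its $\overline{\QQ}_\ell$-group algebra along the augmentation ideal $J$. For $\mu > 0$, Litt defines a Frobenius-stable normed subalgebra
\[
\Lambda_\mu(X) = \overline{\QQ}_\ell[[\pi_1^\ell(X_{\kbar})]]^{\leq \ell^{-\mu}} \subset \Lambda(X)
\]
containing $\pi_1^\ell(X_{\kbar})$. It has the following property \cite[\S 1.2]{litt1}. A continuous representation $\pi_1(X) \to \GL_n(\ZZ_\ell)$ which is trivial modulo $\ell^N$, where $N > \mu$, induces a continuous Frobenius-equivariant homomorphism $\Lambda_\mu(X) \to M_n(\overline{\QQ}_\ell)$. Here Frobenius acts on the target by conjugation.
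\end{defn}

\begin{lemma} \label{L:eigenvectors}
Suppose that $\pi_1(X)$ has a geometrically absolutely irreducible representation into $\SL_n(\ZZ_\ell)$, with $n \geq 2$, which is trivial modulo $\ell^N$. Then for $0 < \mu < N$, the Frobenius eigenvectors in $\Lambda_\mu(X)$ do not have dense span.
\end{lemma}
\begin{proof}
Let $\varrho \colon \Lambda_\mu(X) \to M_n(\overline{\QQ}_\ell)$ be the induced map. By \cite[Th\'eor\`eme~VII.6]{lafforgue}, its target is pure of weight $0$. On the other hand, $J^j/J^{j+1}$ is a quotient of $H_1(X_{\kbar}, \overline{\QQ}_\ell)^{\otimes j}$, and so is pure of weight $-j$.

An eigenvector lying in $J$ therefore has negative weight, and is killed by $\varrho$. An eigenvector not lying in $J$ has eigenvalue $1$, and is a scalar because $J$ has no nonzero fixed vector. If the eigenvectors had dense span, then $\varrho$ would take only scalar values. This contradicts irreducibility.
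\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonuniform}]
Apply Corollary~\ref{C:images} with $G = \SL_n^m$ and with $K$ contained in the principal congruence subgroup of level $\ell^N$. The $m$ projections give representations which are trivial modulo $\ell^N$. Their joint geometric image is open in $\SL_n(\ZZ_\ell)^m$. Hence each has open geometric image, and no two have the same character on $\pi_1(X_{\kbar})$.

This proves the first assertion. Taking $g = 2$ and letting $N$ and $m$ grow gives negative answers to parts (b) and (c) of Question~\ref{Q:uniform}.

For part (a), let $\mu > 0$ be given, and take $g = 2$ and $N > \mu$. Enlarge $k$ so that $X$ has a rational point. Then $X$ has gonality $2$, and by Lemma~\ref{L:eigenvectors} the Frobenius eigenvectors in $\Lambda_\mu(X)$ do not have dense span.
\end{proof}

\end{document}
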